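# Center-Outward R-Estimation for VARMA Models: Asymptotic Linearity, a Chernoff–Savage Theorem, and Efficiency at Every Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin, La Vecchia and Liu proved that center-outward R-estimators of VARMA parameters are asymptotically normal, and efficient at one spherical density, provided that their rank statistics are asymptotically linear. We prove this linearity. The innovation density only needs finite variance and finite Fisher information, and the scores may depend on the data. We then construct a normal-score R-estimator, with no smoothing parameter, whose asymptotic covariance matrix is at most that of the Gaussian quasi-maximum likelihood estimator under every such density. The two matrices coincide only under Gaussian innovations. In contrast, in dimension two or more, every estimator with fixed scores has worst-case relative efficiency zero. Finally, we give data-driven scores that attain the parametric efficiency bound at all these densities simultaneously.

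## 1 Introduction

### 1.1 Quasi-likelihood versus ranks

For univariate ARMA models there is a strong reason to prefer ranks to the Gaussian quasi-maximum likelihood estimator (QMLE). Normal-score procedures are asymptotically never worse, and they are strictly better unless the innovations are Gaussian (Hallin 1994). This is the serial version of the theorem of Chernoff and Savage (1958).

Hallin, La Vecchia and Liu (2019), henceforth HLL, extended R-estimation to VARMA models by means of the center-outward ranks of Chernozhukov et al. (2017) and Hallin et al. (2021). Their main result, Proposition 4.2, gives root-$n$ consistency and asymptotic normality. It has four limitations.

1. Asymptotic linearity of the rank statistics is assumed (their Assumption (A4)).
2. The density must be locally bounded away from zero and infinity. Its score must be piecewise Lipschitz with finite fourth moments.
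3. Nothing guarantees that the estimator does as well as the QMLE.
4. Efficiency holds at one preselected density.

Later work has addressed parts of these problems. Hallin, La Vecchia and Liu (2023) give a Hájek representation for vector-valued scores. Asymptotic linearity is known for Mahalanobis ranks under ellipticity (Hallin and Paindaveine 2006), and Hallin, van den Akker and Werker (2015) give abstract sufficient conditions, but it is still postulated in Hallin and Liu (2022). For regression with independent observations, Ding et al. (2026) prove asymptotic normality under stability and curvature conditions, which they verify for entropic ranks.

Multivariate Chernoff–Savage inequalities are known for elliptical densities (Hallin and Paindaveine 2002). For location, they are also known in independent component models (Deb, Bhattacharya and Sen 2021). Hallin and Liu (2022) expect them to hold beyond ellipticity and note the absence of a proof. Ding et al. (2026) report a distribution-uniform efficiency bound of 84% relative to least squares, which tends to one with the dimension. Hallin, Werker and Zhou (2026) show that procedures measurable with respect to center-outward ranks can reach the semiparametric bound at any given density.

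We remove all four limitations, assuming only finite variance and finite Fisher information. Propositions 4.1 and 4.2 deal with the first two. Proposition 4.3 deals with the third. To our knowledge, it is the first multivariate Chernoff–Savage theorem with constant one, in the matrix order, and with no structural assumption on the density. Proposition 4.4 shows that no estimator in HLL's class has this property. Proposition 4.5 deals with the fourth limitation.

### 1.2 A motivating example

Consider the bivariate VAR(1) model $X_t=AX_{t-1}+\epsilon_t$ at $A=\alpha I_2$, $|\alpha|<1$. Let the two innovation components be independent with unit variances, the first one Gaussian.

The QMLE of the entry $A_{12}$ is then efficient. A statistic that replaces the lagged residuals by rank scores has nothing to gain in the first equation, and it loses information about the regressor. Proposition 4.4 shows that this loss can be arbitrarily large.

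The remedy is to apply the normal scores to the current residual only. If the second component is double-exponential, the estimator of Section 4.2 has efficiency $1$, relative to the QMLE, for the first row of $A$, and $4/\pi$ for the second row. For the estimator of Section 4.3 the values are $1$ and $2$. The difficulty is to show that there is still no loss when the components are dependent in an arbitrary way.

### 1.3 Outline of the paper

Section 2 states the assumptions and local asymptotic normality (LAN). Section 3 introduces the ranks and scores. Section 4 contains the main results, and Section 5 concludes. Proofs are in Appendices A and B.

## 2 Local asymptotic normality

### 2.1 Notation and assumptions

Let $A(z)=I_d-\sum_{i=1}^pA_iz^i$ and $B(z)=I_d+\sum_{j=1}^qB_jz^j$, with $p+q\ge1$. We observe $X_1,\dots,X_n$ from
$$A(L)X_t=B(L)\epsilon_t,\tag{2.1}$$
where $L$ is the lag operator and $(\epsilon_t)_{t\in\mathbb Z}$ is i.i.d. with density $f$. The parameter $\theta$ stacks $\operatorname{vec}A_1,\dots,\operatorname{vec}B_q$.

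As in HLL, terms with index $t\le0$ in (2.1) are set to zero. If $f>0$ a.e., which HLL assume, the results of Section 4 also hold for the stationary solution (Appendix A). The residuals $Z_t(\theta)=B(L)^{-1}A(L)X_t$ are computed with zero initial values. Under the law $\mathrm P_{\theta;f}$ of the observations they are i.i.d. with density $f$.

For a direction $\tau$ in the parameter space, with matrix blocks $\dot A_i,\dot B_j$, define matrices $C_i(\tau)$ and $c_i=c_i(\theta)$ by
$$\sum_{i\ge1}C_i(\tau)z^i=B(z)^{-1}\Big[\sum_{i=1}^p\dot A_iz^iA(z)^{-1}B(z)+\sum_{j=1}^q\dot B_jz^j\Big],\qquad \operatorname{vec}C_i(\tau)=c_i\tau .$$
Since $C_1(\tau)=\dot A_1+\dot B_1$, the first $d^2$ columns of $c_1$ form the identity matrix.

**Assumption (A1).** *(i)* $\det A(z)$ and $\det B(z)$ do not vanish for $|z|\le1$. *(ii)* $\sum_ic_i'c_i$ is nonsingular.

**Assumption (A2).** The density $f$ has mean zero and finite covariance $\Xi$, and $f^{1/2}$ has a square-integrable weak gradient.

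Both follow from the corresponding assumptions of HLL; see Appendix A for (A1)(ii). The density may be unbounded, and its support need not be convex or connected.

Put $\varphi=-2\nabla f^{1/2}/f^{1/2}$ and $\mathcal I=\mathrm E[\varphi(\epsilon)\varphi(\epsilon)']$, where $\epsilon\sim f$. Then $\nabla f=-\varphi f$ is integrable. Integration by parts gives
$$\mathrm E[h(\epsilon)\varphi(\epsilon)']=\mathrm E[\nabla h(\epsilon)]\tag{2.2}$$
for every $C^1$ map $h$ with bounded Jacobian $\nabla h$. In particular, $\mathrm E\varphi(\epsilon)=0$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $L^2(f)$ norm, and $\preceq$ for the positive semidefinite order. For an array $x=(x_1,\dots,x_n)$, put $\|x\|_n^2=n^{-1}\sum_t|x_t|^2$.

### 2.2 LAN

Throughout, $\theta_n=\theta+n^{-1/2}\tau_n$, where $\tau_n$ is any bounded deterministic sequence. Let
$$\Delta_f=\sum_{i=1}^{n-1}c_i'\,n^{-1/2}\sum_{t=i+1}^n\epsilon_{t-i}\otimes\varphi(\epsilon_t),\qquad\Lambda_f=\sum_{i\ge1}c_i'(\Xi\otimes\mathcal I)c_i .$$

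**Proposition 2.1.** *Let (A1) and (A2) hold. Under $\mathrm P_{\theta;f}$,*
$$\log\frac{d\mathrm P_{\theta_n;f}}{d\mathrm P_{\theta;f}}=\tau_n'\Delta_f-\tfrac12\tau_n'\Lambda_f\tau_n+o_{\mathrm P}(1),\qquad\Delta_f\Rightarrow\mathcal N(0,\Lambda_f).$$
*In particular, $\mathrm P_{\theta_n;f}$ and $\mathrm P_{\theta;f}$ are mutually contiguous.*

This is the result of Garel and Hallin (1995) without their additional conditions on $f$. The argument is standard (Swensen 1985), and we include it to show that (A2) suffices.

## 3 Center-outward ranks and scores

### 3.1 Mapping the residuals to a grid

Fix an absolutely continuous law $\nu$ on $\mathbb R^d$ and, for each $n$, a deterministic grid $g_1,\dots,g_n$ whose empirical law converges weakly to $\nu$. HLL use the spherical uniform law $\mathrm U_d$ on the unit ball. Following Deb, Bhattacharya and Sen (2021), we also use $\mathcal N(0,I_d)$.

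Let $S_n$ be either $I_d$ or the inverse symmetric square root of the empirical covariance of $Z_1(\theta),\dots,Z_n(\theta)$. In the second case we call the ranks *sphericized*. The ranks $F_1(\theta),\dots,F_n(\theta)$ are the rearrangement of the grid that minimizes
$$\sum_t|S_nZ_t(\theta)-F_t|^2 .$$
Ties between assignments are broken by a fixed rule after sorting the residuals lexicographically. Permuting the residuals then permutes the ranks. Hence, under $\mathrm P_{\theta;f}$, the ranks are a uniformly random rearrangement of the grid, whether sphericized or not.

We use two results of McCann (1995).

* If $Y$ has a density, there is exactly one coupling of its law with $\nu$ that has cyclically monotone support. It is the law of $(Y,\nabla\psi(Y))$, for a lower semicontinuous convex function $\psi$.
* Cyclical monotonicity of the support is preserved under weak limits.

Apply the first to $Y=S\epsilon$, where $S=I_d$ or $S=\Xi^{-1/2}$ is the limit of $S_n$. The population rank map is $F(z)=\nabla\psi(Sz)$. Since $\nu$ has a density, the conjugate $\psi^*$ is a.s. differentiable at $F(\epsilon)$, and
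$$\nabla\psi^*(F(\epsilon))=S\epsilon\quad\text{a.s.}\tag{3.1}$$

### 3.2 Score rules and rank-based cross-covariances

A *score rule* assigns to distinct points $z_1,\dots,z_n$, measurably, an array $a^{(n)}=(a_1,\dots,a_n)$ in $\mathbb R^d$ with $\sum_ta_t=0$. We require that permuting the points permutes the array in the same way. The rule has *limit* $a\in L^2(f)$ if, when it is applied to $\epsilon_1,\dots,\epsilon_n$,
$$n^{-1}\sum_t|a_t-a(\epsilon_t)|^2=o_{\mathrm P}(1).$$
Necessarily $\mathrm Ea(\epsilon)=0$. No rate of convergence is required.

**Assumption (A3).** The score rules $a^{(n)}$ and $b^{(n)}$ have limits $a$ and $b$ under $f$.

**Example 1** (*fixed scores*). Let $J:\mathbb R^d\to\mathbb R^d$ be $\nu$-a.e. continuous, with $n^{-1}\sum_j|J(g_j)|^2\to\int|J|^2d\nu<\infty$. Put
$$a_t=J(F_t)-n^{-1}\sum_jJ(g_j).$$
By Lemma B.1, this rule has limit $J\circ F-\int J\,d\nu$. HLL's scores have the form $J(u)=J_\ell(|u|)u/|u|$. On their grids the conditions hold when $J_\ell$ is a difference of square-integrable monotone functions.

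**Example 2** (*quantile scores*). Put $b_t=z_t-n^{-1}\sum_sz_s$. This is the centered empirical quantile function evaluated at the rank of $z_t$. Its limit is $b(z)=z$.

Apply the two rules to the residuals $Z_t(\theta)$, and set
$$\Gamma_i(\theta)=n^{-1/2}\sum_{t=i+1}^nb_{t-i}\otimes a_t,\qquad\bar\Gamma_i(\theta)=n^{-1/2}\sum_{t=i+1}^nb(Z_{t-i}(\theta))\otimes a(Z_t(\theta)).$$
Both are zero for $i\ge n$. With fixed scores, $\Gamma_i(\theta)$ is distribution-free under $\mathrm P_{\theta;f}$. With general rules, it is distribution-free conditionally on the unordered residuals.

Finally, let $V_a$ and $V_b$ be the covariances of $a(\epsilon)$ and $b(\epsilon)$, and put
$$M=\mathrm E[a(\epsilon)\varphi(\epsilon)'],\qquad N=\mathrm E[b(\epsilon)\epsilon'],\qquad K=N\otimes M,\qquad V=V_b\otimes V_a .$$

## 4 R-estimation

### 4.1 One-step R-estimators: linearity and asymptotics

**Proposition 4.1.** *Let (A1)–(A3) hold. For every $r\in(0,1)$, under $\mathrm P_{\theta;f}$,*
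$$\sum_{i\ge1}r^i\,\big|\Gamma_i(\theta_n)-\bar\Gamma_i(\theta)+Kc_i\tau_n\big|=o_{\mathrm P}(1).\tag{4.1}$$

As in HLL, we start from a root-$n$ consistent and asymptotically discrete estimator $\hat\theta$. Discreteness means that, for each $R$, the number of its possible values within distance $Rn^{-1/2}$ of $\theta$ is bounded in $n$. Rounding to a lattice of mesh $n^{-1/2}$ achieves this.

Let $\hat K$ be the matrix with columns
$$\Gamma_1(\hat\theta)-\Gamma_1(\hat\theta+n^{-1/2}e_j),\qquad j=1,\dots,d^2,$$
where $e_j$ is the $j$th coordinate vector. Let $\hat V=\hat V_b\otimes\hat V_a$ be formed from the empirical covariances of the scores at $\hat\theta$, and write $\hat c_i=c_i(\hat\theta)$. For a $d^2\times d^2$ weight matrix $\hat H$, define
$$\tilde\theta=\hat\theta+n^{-1/2}\Big(\sum_{i<n}\hat c_i'\hat H\hat K\hat c_i\Big)^{-1}\sum_{i<n}\hat c_i'\hat H\,\Gamma_i(\hat\theta).\tag{4.2}$$
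If a required inverse does not exist, put $\tilde\theta=\hat\theta$.

**Proposition 4.2.** *Let (A1)–(A3) hold. Then $\hat K\to K$ and $\hat V\to V$ in probability. Suppose that $\hat H\to H$ in probability and that $\Upsilon=\sum_ic_i'HKc_i$ is nonsingular. Then*
$$n^{1/2}(\tilde\theta-\theta)=\Upsilon^{-1}\sum_ic_i'H\bar\Gamma_i(\theta)+o_{\mathrm P}(1)\Rightarrow\mathcal N(0,\Omega),\tag{4.3}$$
*where*
$$\Omega=\Upsilon^{-1}\Big(\sum_ic_i'HVH'c_i\Big)\Upsilon'^{-1}.$$
*The estimator is regular: $n^{1/2}(\tilde\theta-\theta_n)$ has the same limit under $\mathrm P_{\theta_n;f}$. If $K$ is nonsingular, so is $V$, and the choice $\hat H=\hat K'\hat V^{-1}$ gives*
$$\Omega^{-1}=\sum_ic_i'\big(N'V_b^{-1}N\otimes M'V_a^{-1}M\big)c_i .\tag{4.4}$$

HLL's estimator corresponds to $\nu=\mathrm U_d$, $S_n=I_d$, fixed spherical scores, and $\hat H=I$. There are two small differences of convention.

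First, they normalize by $(n-i)^{-1/2}$. The ratio of the two normalizations tends to one and is at most $(i+1)^{1/2}$, so (4.1) is unaffected.

Second, they do not center the scores. This makes no difference when the grid directions sum to zero. For other grids it adds to each $\Gamma_i$ a deterministic term that does not depend on $\theta$, and boundary terms of order $n^{-1/2}\max_j|J(g_j)|=o(1)$. The deterministic term cancels in $\Gamma_i(\theta_n)-\Gamma_i(\theta)$. So (4.1) proves their Assumption (A4) in either case.

### 4.2 A Chernoff–Savage theorem

The asymptotic covariance of the QMLE (Dunsmuir and Hannan 1976) is
$$\Omega_{\rm QML}=\Big(\sum_ic_i'(\Xi\otimes\Xi^{-1})c_i\Big)^{-1}.$$
It is also the value of $\Omega$ in (4.4) when both rules are quantile scores.

Define $\tilde\theta_{\rm vdW}$ by (4.2), with $\hat H=\hat K'\hat V^{-1}$ and the following rules.

* $a^{(n)}$ is Example 1 with $\nu=\mathcal N(0,I_d)$, $J(u)=u$, and sphericized ranks.
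* $b^{(n)}$ is Example 2.

A suitable grid is obtained from HLL's by replacing each radius $u$ with the $u$-quantile of the $\chi_d$ law. Thus the van der Waerden transformation is applied before the assignment problem is solved, whereas HLL apply it afterwards. Sphericization is discussed as an option in HLL's Section 3.3. Leaving the lagged variables unranked goes back to Koul and Saleh (1993).

With $Y=\Xi^{-1/2}\epsilon$ and $G=F(\epsilon)\sim\mathcal N(0,I_d)$, put
$$\rho_f=\max_{|v|=1}\mathrm E[(v'Y)(v'G)]=1-\tfrac12\min_{|v|=1}\mathrm E(v'Y-v'G)^2 .$$

**Proposition 4.3.** *Let (A1) and (A2) hold. Then $0<\rho_f\le1$, the matrix $K$ is nonsingular, and $n^{1/2}(\tilde\theta_{\rm vdW}-\theta)\Rightarrow\mathcal N(0,\Omega_{\rm vdW})$ with*
$$\Omega_{\rm vdW}\preceq\rho_f^2\,\Omega_{\rm QML}\preceq\Omega_{\rm QML}.$$
*We have $\Omega_{\rm vdW}=\Omega_{\rm QML}$ if and only if $f$ is Gaussian. If no nonzero linear combination of the components of $\epsilon$ is Gaussian, then $\rho_f<1$, so the gain is strict in every direction.*

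The next result shows that neither the quantile scores nor the sphericization can be dropped.

**Proposition 4.4.** *Let $d\ge2$, and consider the VAR(1) model at $A_1=\alpha I_d$, $|\alpha|<1$.*

*(i) Let $b^{(n)}$ be any fixed-score rule, sphericized or not. For each $R<\infty$ there is a smooth positive $f$ satisfying (A2) with the following property. For every $a^{(n)}$ and $\hat H$ to which (4.3) applies, the asymptotic variance for the $(1,2)$ entry of $A_1$ exceeds $R$ times that of the QMLE.*

*(ii) If sphericization is omitted from $\tilde\theta_{\rm vdW}$, then $\Omega\preceq\Omega_{\rm QML}$ fails for some smooth positive $f$ satisfying (A2).*

Part (i) covers HLL's sign, Spearman and van der Waerden estimators. The densities used in its proof satisfy HLL's assumptions.

### 4.3 Scores that are efficient at every density

Adaptive estimation of ARMA models is classical (Kreiss 1987; Drost, Klaassen and Werker 1997; Koul and Schick 1997). So is the use of estimated scores in rank statistics (Hájek 1962; Hallin and Werker 2003). Because (A3) requires no rate, Proposition 4.2 gives a center-outward version without sample splitting.

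We estimate $\varphi$ by the Stein gradient estimator of Li and Turner (2018); see also Zhou, Shi and Zhu (2020). Let $k(x,y)=e^{-|x-y|^2/2}$ and $\mathsf K=(k(z_s,z_t))_{s,t}$. Let $\mathsf D$ be the $n\times d$ matrix whose row $t$ is $\sum_s(z_t-z_s)'k(z_s,z_t)$. Let $\mathsf Z$ have rows $z_t'$.

Use ranks with $\nu=\mathrm U_d$ and a grid in the unit ball. Let $\Pi_n$ be the orthogonal projection of $\mathbb R^n$ onto the centered vectors of the form $(P(F_t))_{t\le n}$, where $P$ is a polynomial of degree at most $m_n$. Define
$$a^{(n)}=\Pi_n(\mathsf K+n\lambda_nI_n)^{-1}\mathsf D,\qquad b^{(n)}=\Pi_n\mathsf Z.\tag{4.5}$$
These scores are polynomials in the ranks, with coefficients that depend only on the unordered residuals.

**Proposition 4.5.** *Fix any sequences with $m_n\to\infty$, $\lambda_n\to0$ and $n\lambda_n\to\infty$. Let $\tilde\theta$ be given by (4.2) and (4.5), with $\hat H=I$. For every $\theta$ and $f$ satisfying (A1) and (A2),*
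$$n^{1/2}(\tilde\theta-\theta)=\Lambda_f^{-1}\Delta_f+o_{\mathrm P}(1).$$
*Thus $\tilde\theta$ is regular and attains the efficiency bound $\Lambda_f^{-1}$ of the model in which $f$ is known.*

## 5 Conclusions and perspectives

Finite variance and finite Fisher information suffice for center-outward R-estimation of VARMA models. Under these conditions, a normal-score estimator dominates the QMLE, and data-driven scores give full efficiency.

Both estimators use lagged scores that are distribution-free only conditionally on the unordered residuals, and these scores do not downweight outlying lagged values. Proposition 4.4(i) shows that dominance is impossible with fixed lagged scores. Our results are asymptotic and pointwise in $f$. We have not studied finite-sample performance or the practical choice of $m_n$ and $\lambda_n$.

## Appendix A. Technical material

**Identification.** Suppose that $A$ and $B$ are left coprime and $\det A_p\ne0$, as in HLL, and that $c_i\tau=0$ for all $i$. With $\dot A(z)=\sum\dot A_iz^i$ and $\dot B(z)=\sum\dot B_jz^j$, this means $\dot AA^{-1}B=-\dot B$.

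Choose polynomial matrices with $AU_1+BU_2=I_d$. Then $P=\dot AA^{-1}=\dot AU_1-\dot BU_2$ is a polynomial. Since $\dot A=PA$ has degree at most $p$ and $A_p$ is invertible, $P$ is constant. Evaluating at $z=0$ gives $P=0$, so $\tau=0$. This proves (A1)(ii).

**Residual expansion.** Under $\mathrm P_{\theta;f}$ we have $Z_t(\theta+h)=\epsilon_t+\sum_{i=1}^{t-1}D_i(h)\epsilon_{t-i}$, where
$$I_d+\sum_{i\ge1}D_i(h)z^i=B_{\theta+h}(z)^{-1}A_{\theta+h}(z)A_\theta(z)^{-1}B_\theta(z).$$
For some $r_0<1$ and all small $h$, the right side is analytic on a neighborhood of $|z|\le1/r_0$ and smooth in $h$. Its derivative at $h=0$ in direction $\tau$ is $-\sum C_i(\tau)z^i$. Cauchy's estimates, applied to this function and to the one defining $c_i$, give
$$|D_i(h)+C_i(h)|\lesssim r_0^i|h|^2,\qquad|c_i(\theta)|\lesssim r_0^i,\qquad|c_i(\theta+h)-c_i(\theta)|\lesssim r_0^i|h|.\tag{A.1}$$

Define the stationary, square-integrable matrix process $W_t$ by $W_t\tau=\sum_{i\ge1}C_i(\tau)\epsilon_{t-i}$. Then
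$$y_t:=\epsilon_t-Z_t(\theta_n)=n^{-1/2}W_t\tau_n+\delta_t,\qquad(\mathrm E|\delta_t|^2)^{1/2}\lesssim n^{-1}+n^{-1/2}r_0^t.\tag{A.2}$$
The variables $y_t$, $W_t$ and $\delta_t$ depend only on $(\epsilon_s)_{s<t}$. It follows from (A.2) that $\sum_t\mathrm E|y_t|^2=O(1)$ and $\max_t|y_t|=o_{\mathrm P}(1)$.

**Initial values.** Suppose that $f>0$ a.e. and that (2.1) starts from values independent of $(\epsilon_t)_{t\ge1}$. Conditionally on them, $Z_t(\theta)=\epsilon_t+h_t$, where $h_t$ is deterministic and decays geometrically. The squared Hellinger distance between $f(\cdot-h_t)$ and $f$ is $O(|h_t|^2)$, which is summable. By Kakutani's theorem, the law of $(X_t)_{t\ge1}$ is equivalent to its law under zero initial values.

All $o_{\mathrm P}$ and $O_{\mathrm P}$ statements therefore carry over. The normal limit in (4.3) does too. Indeed, the Radon–Nikodym derivative is an $L^1$ limit of functions of finitely many residuals, and finitely many residuals contribute $o_{\mathrm P}(1)$ to the linear term.

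## Appendix B. Proofs

For a sequence $x=(x_i)_{i\ge1}$ and $0<r<1$, write $|x|_r=\sum_ir^i|x_i|$.

Let $a,b\in L^2(f)$ be centered. Under $\mathrm P_{\theta;f}$, the vectors $b(\epsilon_{t-i})\otimes a(\epsilon_t)$ are uncorrelated across distinct pairs $(t,i)$. Hence
$$\mathrm E|\bar\Gamma_i(\theta)|^2\le\|a\|^2\|b\|^2.\tag{B.1}$$
By the central limit theorem for stationary $m$-dependent sequences, $\bar\Gamma_1(\theta),\dots,\bar\Gamma_m(\theta)$ converge jointly to independent $\mathcal N(0,V)$ vectors. By (B.1), the convergence extends to infinite linear combinations with geometrically decaying coefficients. It also holds jointly for several pairs $(a,b)$. We refer to this as *the CLT*. The pair $(\varphi,\mathrm{id})$ gives $\Delta_f\Rightarrow\mathcal N(0,\Lambda_f)$.

**Proof of Proposition 2.1.** Put $s=f^{1/2}$. By (A2),
$$\int\big(s(x-y)-s(x)+y'\nabla s(x)\big)^2dx=o(|y|^2),$$
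and $\nabla s=0$ a.e. on $\{s=0\}$. The map from observations to residuals has unit Jacobian. So the likelihood ratio is $\prod_t(1+\xi_t)^2$, where
$$\xi_t=s(\epsilon_t-y_t)/s(\epsilon_t)-1=\tfrac12y_t'\varphi(\epsilon_t)+\zeta_t .$$

Let $\mathrm E_t$ denote expectation given $(\epsilon_u)_{u<t}$. Then $\sum_t\mathrm E_t\zeta_t^2=o_{\mathrm P}(1)$. By Lenglart's inequality, $\sum_t\zeta_t^2$ and $\sum_t(\zeta_t-\mathrm E_t\zeta_t)$ are $o_{\mathrm P}(1)$. Moreover,
$$\mathrm E_t\zeta_t=-\tfrac12\int\big(s(x-y_t)-s(x)\big)^2dx=-\tfrac18y_t'\mathcal Iy_t+o(|y_t|^2).$$

By (A.2) and the ergodic theorem, both $\sum_ty_t'\mathcal Iy_t$ and $\sum_t(y_t'\varphi(\epsilon_t))^2$ equal $\tau_n'\Lambda_f\tau_n+o_{\mathrm P}(1)$. Also $\max_t|\xi_t|=o_{\mathrm P}(1)$ and $\sum_ty_t'\varphi(\epsilon_t)=\tau_n'\Delta_f+o_{\mathrm P}(1)$. The log-likelihood ratio is $2\sum\xi_t-\sum\xi_t^2+o_{\mathrm P}(1)$, which gives the expansion. Le Cam's first lemma, applied along subsequences on which $\tau_n$ converges, gives mutual contiguity. ∎

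Proposition 4.1 requires three lemmas. The first is a sphericized form of a known consistency result (Deb, Bhattacharya and Sen 2021). The third extends the Hájek representations of Hallin, La Vecchia and Liu (2019, 2023) to data-dependent scores.

**Lemma B.1.** *Under (A2), the rule of Example 1 has limit $J\circ F-\int J\,d\nu$.*

*Proof.* Almost surely, $S_n\to S$ and the empirical law of the $\epsilon_t$ converges weakly to that of $\epsilon$. The empirical laws of $(S_n\epsilon_t,F_t)$ are then tight. Their supports are cyclically monotone, by optimality of the assignment. By McCann's results, their only limit point is the law of $(S\epsilon,F(\epsilon))$. So the empirical law of $(\epsilon_t,F_t)$ converges to that of $(\epsilon,F(\epsilon))$.

Under the grid laws, $|J|^2$ converges in distribution and its means converge, so it is uniformly integrable. For bounded continuous $h$, it follows that
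$$n^{-1}\sum_t|J(F_t)-h(\epsilon_t)|^2\to\|J\circ F-h\|^2.$$
The law of large numbers and the triangle inequality now give
$$\limsup_n\Big(n^{-1}\sum_t|J(F_t)-J(F(\epsilon_t))|^2\Big)^{1/2}\le2\|J\circ F-h\|\quad\text{a.s.}$$
Let $h\to J\circ F$ in $L^2(f)$ along a sequence, and center. ∎

**Lemma B.2.** *Let $x,y\in\mathbb R^n$ have zero sums, with $n\ge4$, and let $\sigma$ be a uniform permutation. For all $i\ge1$,*
$$\mathrm E\Big(\sum_{t=i+1}^nx_{\sigma(t)}y_{\sigma(t-i)}\Big)^2\le12\,n\,\|x\|_n^2\|y\|_n^2.$$

*Proof.* Assume $\|x\|_n=\|y\|_n=1$. Each summand has second moment at most $n/(n-1)\le4/3$. It shares an index with at most three summands, itself included. Such pairs contribute at most $4n$.

For any other pair, the expected product is the average of $x_jy_kx_ly_m$ over distinct $j,k,l,m$. Inclusion–exclusion and the zero sums give
$$\sum_{\text{distinct}}x_jy_kx_ly_m=2\Big(\sum x_jy_j\Big)^2+\sum x_j^2\sum y_j^2-6\sum x_j^2y_j^2\le3n^2.$$
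These pairs contribute at most $3n^4/[n(n-1)(n-2)(n-3)]\le32\le8n$. ∎

**Lemma B.3.** *Let (A3) hold. Under $\mathrm P_{\theta;f}$, for every $r\in(0,1)$, we have $|\Gamma(\theta)-\bar\Gamma(\theta)|_r=o_{\mathrm P}(1)$ and $|\bar\Gamma(\theta)|_r=O_{\mathrm P}(1)$. The laws of these two variables do not depend on $\theta$.*

*Proof.* Both variables are functions of $\epsilon_1,\dots,\epsilon_n$ alone. The second bound follows from (B.1).

Let $a^\circ$ and $b^\circ$ be the arrays $(a(\epsilon_t))_t$ and $(b(\epsilon_t))_t$ centered at their sample means. Let $\Gamma_i^\circ$ be the statistic built from them. Expanding the centering and using the Cauchy–Schwarz inequality gives $\mathrm E|\Gamma_i^\circ-\bar\Gamma_i|\le3n^{-1/2}\|a\|\|b\|$. Next,
$$\Gamma_i-\Gamma_i^\circ=n^{-1/2}\sum_{t>i}\big[b_{t-i}\otimes(a_t-a_t^\circ)+(b_{t-i}-b^\circ_{t-i})\otimes a_t^\circ\big].$$

Condition on the unordered sample. All four arrays then become fixed arrays with zero sums, rearranged by the same uniform permutation. By Lemma B.2, applied to each coordinate, the conditional expectation of $|\Gamma-\Gamma^\circ|_r$ is at most
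$$\frac{\sqrt{12}}{1-r}\Big(\|b^{(n)}\|_n\|a^{(n)}-a^\circ\|_n+\|b^{(n)}-b^\circ\|_n\|a^\circ\|_n\Big)=o_{\mathrm P}(1).$$
The conditional Markov inequality completes the proof. ∎

**Proof of Proposition 4.1.** We replace the ranks by smooth scores under $\mathrm P_{\theta_n;f}$, where the perturbed residuals are i.i.d., and return to $\mathrm P_{\theta;f}$ by contiguity. The transport map is never differentiated. This use of contiguity is familiar from adaptive estimation (Bickel 1982; Drost, Klaassen and Werker 1997).

We first show that, for fixed $i$ and all centered $a,b\in L^2(f)$,
$$\bar\Gamma_i(\theta_n)-\bar\Gamma_i(\theta)+Kc_i\tau_n=o_{\mathrm P}(1)\quad\text{under }\mathrm P_{\theta;f}.\tag{B.2}$$

*Step 1: smooth scores.* Let $a$ and $b$ be $C_c^\infty$ functions minus their means. The map $(x,y)\mapsto b(x)\otimes a(y)$ has bounded first and second derivatives. By Taylor's formula and (A.2), $\bar\Gamma_i(\theta_n)-\bar\Gamma_i(\theta)$ equals
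$$-\frac1n\sum_{t>i}\Big[b(\epsilon_{t-i})\otimes\big(\nabla a(\epsilon_t)W_t\tau_n\big)+\big(\nabla b(\epsilon_{t-i})W_{t-i}\tau_n\big)\otimes a(\epsilon_t)\Big]+O_{\mathrm P}(n^{-1/2}).$$
Apply the ergodic theorem to the matrix multiplying $\tau_n$. The second term has mean zero, because $a(\epsilon_t)$ is centered and independent of the past. By (2.2) and independence, the first has mean
$$\mathrm E\big[b(\epsilon)\otimes MC_i(\tau_n)\epsilon\big]=\operatorname{vec}\big(MC_i(\tau_n)N'\big)=Kc_i\tau_n .$$
This proves (B.2) for smooth scores.

*Step 2: square-integrable scores.* Choose pairs $(a^m,b^m)$ as in Step 1 that converge to $(a,b)$ in $L^2(f)$. Denote the corresponding quantities by $\bar\Gamma_i^m$ and $K^m$. Since $\varphi$ and the identity map belong to $L^2(f)$, we have $K^m\to K$.

Choose $m(n)\to\infty$ slowly enough that (B.2) holds along $(a^{m(n)},b^{m(n)})$. By bilinearity and (B.1), $\bar\Gamma_i(\theta)-\bar\Gamma_i^{m(n)}(\theta)$ is $o_{\mathrm P}(1)$ under $\mathrm P_{\theta;f}$. For the same reason, $\bar\Gamma_i(\theta_n)-\bar\Gamma_i^{m(n)}(\theta_n)$ is $o_{\mathrm P}(1)$ under $\mathrm P_{\theta_n;f}$. By contiguity it is also $o_{\mathrm P}(1)$ under $\mathrm P_{\theta;f}$. This proves (B.2).

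*Step 3: ranks and all lags.* Fix $r_1\in(r,1)$. Apply Lemma B.3 under $\mathrm P_{\theta_n;f}$ and use contiguity. Under $\mathrm P_{\theta;f}$ we obtain
$$|\Gamma(\theta_n)-\bar\Gamma(\theta_n)|_r=o_{\mathrm P}(1),\qquad|\bar\Gamma(\theta_n)|_{r_1}=O_{\mathrm P}(1).$$
So we may replace $\Gamma$ by $\bar\Gamma$ in (4.1). The terms with $i>m$ then sum to at most $(r/r_1)^m$ times an $O_{\mathrm P}(1)$ variable that does not depend on $m$. The first $m$ terms are $o_{\mathrm P}(1)$ by (B.2). Let $n\to\infty$ and then $m\to\infty$. ∎

**Proof of Proposition 4.2.** Any remainder that is $o_{\mathrm P}(1)$ along every sequence $\theta_n$ is also $o_{\mathrm P}(1)$ at $\hat\theta$. To see this, restrict to $|\hat\theta-\theta|\le Rn^{-1/2}$ and take a union bound over the boundedly many possible values.

So (4.1) holds with $\tau_n$ replaced by $\hat\tau=n^{1/2}(\hat\theta-\theta)$, or by $\hat\tau+e_j$. The $j$th column of $\hat K$ therefore converges to $Kc_1e_j$, the $j$th column of $K$. The empirical score covariances at $\theta_n$ converge under $\mathrm P_{\theta_n;f}$ by (A3). Contiguity and discreteness then give $\hat V\to V$.

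By (A.1), the matrix inverted in (4.2) converges to $\Upsilon$. By (A.1) and (4.1) with $r=r_0$,
$$\sum_{i<n}\hat c_i'\hat H\Gamma_i(\hat\theta)=\sum_ic_i'H\bar\Gamma_i(\theta)-\Upsilon\hat\tau+o_{\mathrm P}(1).$$
Substitution in (4.2) cancels $\hat\tau$, and the CLT gives (4.3).

The limiting covariance of $\bar\Gamma_i(\theta)$ with $\Delta_f$ is $Kc_i$. Hence that of $n^{1/2}(\tilde\theta-\theta)$ with $\Delta_f$ is the identity, and Le Cam's third lemma gives regularity.

If $V_a$ or $V_b$ is singular, so is $M$ or $N$, and hence $K$. If $H=K'V^{-1}$, then $\Upsilon$ and $\sum_ic_i'HVH'c_i$ both equal $\sum_ic_i'K'V^{-1}Kc_i$. For nonsingular $K$ this matrix is positive definite by (A1)(ii), and (4.4) follows. ∎

Proposition 4.3 rests on the next lemma. Its proof is a multivariate counterpart of the argument of Gastwirth and Wolff (1968). The Fenchel–Young inequality replaces the formula for the derivative of an inverse function, so no regularity of the transport map is needed.

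**Lemma B.4.** *Let $Y$ have a density satisfying (A2), with score $\varphi_Y$. Let $\psi$ be lower semicontinuous and convex, with $G=\nabla\psi(Y)\sim\mathcal N(0,I_d)$. For every unit vector $v$, the number $\rho_v=\mathrm E[(v'Y)(v'G)]$ is positive, and*
$$\mathrm E\big[(v'G)(v'\varphi_Y(Y))\big]\ge1/\rho_v .$$

*Proof.* For a convex function $\chi$, put
$$\chi_{vv}(x)=\lim_{s\to0}2s^{-2}\big[\chi(x+sv)-\chi(x)-s\,v'\nabla\chi(x)\big].$$
On each line parallel to $v$, the right derivative $h$ of $\chi$ is nondecreasing, hence differentiable a.e. By Fubini's theorem, $\chi_{vv}$ exists and equals the derivative of $h$ a.e. in the interior $O$ of the domain of $\chi$.

Let $X$ have a density $g$ satisfying (A2), with score $\varphi_X$. Suppose that $X\in O$ a.s. and $\mathrm E|\nabla\chi(X)|^2<\infty$. We claim that
$$\mathrm E\chi_{vv}(X)\le\mathrm E\big[(v'\nabla\chi(X))(v'\varphi_X(X))\big].\tag{B.3}$$

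On almost every line parallel to $v$, the function $g$ is absolutely continuous and integrable, with integrable derivative. It therefore vanishes at infinity along the line. Lines that miss $O$ carry no mass. On the other lines, extend $h$ by $-\infty$ to the left of $O$ and by $+\infty$ to the right, and let $h_m$ be its truncation to $[-m,m]$. Stieltjes integration by parts along the line gives
$$-\int h_m\,\partial_vg=\int g\,dh_m\ge\int g\,\chi_{vv}\,1\{|h|<m\},$$
because the singular part of $dh_m$ is nonnegative. Integrate over the lines and use $\partial_vg=-(v'\varphi_X)g$. Then let $m\to\infty$, by dominated convergence on the left and monotone convergence on the right. This proves (B.3).

Apply (B.3) to $(Y,\psi)$ and to $(G,\psi^*)$. We have $\nabla\psi^*(G)=Y$ a.s., as in (3.1), and the standard Gaussian score is the identity. Hence
$$\mathrm E\psi_{vv}(Y)\le\mathrm E[(v'G)(v'\varphi_Y(Y))],\qquad\mathrm E\psi^*_{vv}(G)\le\rho_v.\tag{B.4}$$

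For $\lambda>0$, the Fenchel–Young inequality gives
$$\psi(Y+sv)+\psi^*(G+\lambda sv)\ge(Y+sv)'(G+\lambda sv),$$
with equality at $s=0$. Subtracting that equality, we get
$$\big[\psi(Y+sv)-\psi(Y)-s\,v'G\big]+\big[\psi^*(G+\lambda sv)-\psi^*(G)-\lambda s\,v'Y\big]\ge\lambda s^2.$$
Divide by $s^2/2$ and let $s\to0$. Since $Y$ and $G$ both have densities,
$$\psi_{vv}(Y)+\lambda^2\psi^*_{vv}(G)\ge2\lambda\quad\text{a.s.}$$

Taking expectations and using (B.4), we obtain $\mathrm E[(v'G)(v'\varphi_Y(Y))]\ge2\lambda-\lambda^2\rho_v$ for all $\lambda>0$. The left side is finite, so $\rho_v>0$. Take $\lambda=1/\rho_v$. ∎

**Proof of Proposition 4.3.** By Lemma B.1, $a(\epsilon)=G$. Thus $V_a=I_d$ and $N=V_b=\Xi$. The score of $Y=\Xi^{-1/2}\epsilon$ is $\varphi_Y(Y)=\Xi^{1/2}\varphi(\epsilon)$. So $M=M_0\Xi^{-1/2}$, where $M_0=\mathrm E[G\varphi_Y(Y)']$.

Both $Y$ and $G$ have identity covariance, so $\rho_v\le\rho_f\le1$. By Lemma B.4, for every unit vector $v$,
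$$|M_0v|\ge v'M_0v\ge1/\rho_v\ge1/\rho_f.\tag{B.5}$$
Hence $M'M\succeq\rho_f^{-2}\Xi^{-1}$, and $K$ is nonsingular. By (4.4),
$$\Omega_{\rm vdW}^{-1}=\sum_ic_i'(\Xi\otimes M'M)c_i\succeq\rho_f^{-2}\,\Omega_{\rm QML}^{-1}.$$

Suppose that $\Omega_{\rm vdW}=\Omega_{\rm QML}$. Then each positive semidefinite term $c_i'[\Xi\otimes(M'M-\Xi^{-1})]c_i$ vanishes. Since $c_1$ has full row rank, $M_0'M_0=I_d$. Now (B.5) forces $\rho_v=1$ for all $v$, so $Y=G$ a.s. and $f$ is Gaussian. Conversely, if $f$ is Gaussian, then $G=Y$ and $M_0=I_d$.

Finally, if $\rho_f=1$, then $v'Y=v'G$ a.s. for some unit vector $v$, and this linear combination is Gaussian. ∎

**Proof of Proposition 4.4.** Here $c_i=\alpha^{i-1}I_{d^2}$. If $\Upsilon$ is nonsingular, then so are $H$, $M$ and $N$, and
$$\frac{\Omega}{1-\alpha^2}=\operatorname{Cov}(N^{-1}b(\epsilon))\otimes\operatorname{Cov}(M^{-1}a(\epsilon)),\qquad\frac{\Omega_{\rm QML}}{1-\alpha^2}=\Xi^{-1}\otimes\Xi.\tag{B.6}$$

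*(i)* Let $\epsilon$ have independent components $\epsilon^{(j)}$. All are standard normal except the second, whose law is
$$(1-\eta)\mathcal N(0,\eta)+\eta\,\mathcal N\big(0,(1-\eta+\eta^2)/\eta\big),\qquad0<\eta<1.$$
Then $\Xi=I_d$ and $\mathrm E|\epsilon^{(2)}|\le2\sqrt\eta$. By (B.6), the variance ratio for the $(1,2)$ entry is $\operatorname{Var}(\tilde a)\operatorname{Var}(\tilde b)$, where $\tilde a=e_1'M^{-1}a(\epsilon)$ and $\tilde b=e_2'N^{-1}b(\epsilon)$.

The first component of $\varphi(\epsilon)$ is $\epsilon^{(1)}$. Hence $\mathrm E[\tilde a\,\epsilon^{(1)}]=1$, and $\operatorname{Var}(\tilde a)\ge1$.

Put $U=V_b^{-1/2}b(\epsilon)$. Since $\tilde b$ is a linear function of $U$ and $\mathrm E[\tilde b\,\epsilon^{(2)}]=1$, we have $\operatorname{Var}(\tilde b)\ge|\mathrm E[U\epsilon^{(2)}]|^{-2}$. For every $m$,
$$|\mathrm E[U\epsilon^{(2)}]|\le2m\sqrt\eta+\big(\mathrm E[|U|^21\{|U|>m\}]\big)^{1/2}.$$
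For fixed scores, the law of $U$ does not depend on $f$. Take $m$ large and then $\eta$ small. This makes the right side less than $R^{-1/2}$.

*(ii)* Let $D$ be positive definite, and let $u$ be a unit vector that is not an eigenvector of $D$. Put $h(s)=s+\sin s$ and
$$\epsilon=Q(G),\qquad Q(x)=Dx+h(u'x)u,\qquad G\sim\mathcal N(0,I_d).$$
The map $Q$ is the gradient of a smooth strongly convex function, with $\nabla Q(x)=D+\dot h(u'x)uu'$ and $\dot h(s)=1+\cos s$. So the rank map is $F=Q^{-1}$, and its Jacobian is bounded.

Put $\kappa=u'D^{-1}u$. The density $f(Q(x))$ is proportional to $e^{-|x|^2/2}/(1+\kappa\dot h(u'x))$. Hence $|\varphi(\epsilon)|\lesssim1+|G|$. Since $Q$ is odd and Lipschitz, (A2) holds.

For $s\ge0$,
$$(D+suu')^{-1}=D^{-1}-w(s)D^{-1}uu'D^{-1},\qquad w(s)=s/(1+\kappa s).$$
By (2.2), $M=\mathrm E[\nabla Q(G)^{-1}]=(D+\gamma uu')^{-1}$, where $\gamma$ is defined by $w(\gamma)=\mathrm Ew(\dot h(u'G))$. The function $w$ is increasing and strictly concave, so $\gamma<\beta:=\mathrm E\dot h(u'G)$.

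Gaussian integration by parts gives $\Xi=D^2+\beta(Duu'+uu'D)+\mathrm E[h(u'G)^2]uu'$. Therefore
$$x'(\Xi-M^{-2})x=(u'x)\,\Big(2(\beta-\gamma)Du+\big(\mathrm E[h(u'G)^2]-\gamma^2\big)u\Big)'x .$$
This is a product of two linearly independent linear forms, so it takes negative values. By (B.6), $\Omega=(1-\alpha^2)\,\Xi^{-1}\otimes M^{-2}$, and $\Omega\preceq\Omega_{\rm QML}$ fails. ∎

**Proof of Proposition 4.5.** It suffices to show that the rules (4.5) have limits $a=\varphi$ and $b=\mathrm{id}$. Then $K=\Xi\otimes\mathcal I$ and $\Upsilon=\Lambda_f$. This matrix is nonsingular, because (2.2) gives $\mathrm E[\epsilon\varphi(\epsilon)']=I_d$ and so $\mathcal I$ is positive definite. The assertion is then (4.3).

*Step 1: the ridge estimator.* Fix a coordinate $j$ and write $\lambda=\lambda_n$. Let $\mathcal H$ be the reproducing kernel Hilbert space of $k$, and put $\Psi(x)=k(x,\cdot)$. Both $\Psi(x)$ and $\partial_j\Psi(x)$ have norm one in $\mathcal H$.

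Let $\iota:\mathcal H\to L^2(f)$ be the inclusion. Its range is dense: if $\iota^*h=0$, then the convolution of $hf$ with a Gaussian vanishes, so $hf=0$. Let $\iota_n:\mathcal H\to(\mathbb R^n,\|\cdot\|_n)$ be evaluation at $\epsilon_1,\dots,\epsilon_n$, so that $\iota_n\iota_n^*=\mathsf K/n$. Put
$$\mu_n=n^{-1}\sum_t\partial_j\Psi(\epsilon_t),\qquad\mu=\mathrm E\mu_n,\qquad h_\lambda=(\iota^*\iota+\lambda)^{-1}\mu .$$
By (2.2), $\mu=\iota^*\varphi_j$. Thus $\iota h_\lambda=\iota\iota^*(\iota\iota^*+\lambda)^{-1}\varphi_j$. By the spectral theorem, $\|\iota h_\lambda\|\le\|\varphi_j\|$, and $\iota h_\lambda\to\varphi_j$ as $\lambda\to0$.

The $j$th column of $\mathsf D$ is $n\iota_n\mu_n$. So the $j$th column of $(\mathsf K+n\lambda I_n)^{-1}\mathsf D$ is $\hat\varphi_j=\iota_n(\iota_n^*\iota_n+\lambda)^{-1}\mu_n$, and
$$\hat\varphi_j-\iota_nh_\lambda=\iota_n(\iota_n^*\iota_n+\lambda)^{-1}\big[\mu_n-\mu-(\iota_n^*\iota_n-\iota^*\iota)h_\lambda\big].$$
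The operator in front has norm at most $1/(2\sqrt\lambda)$. The bracket is the centered average of the i.i.d. elements $\partial_j\Psi(\epsilon_t)-h_\lambda(\epsilon_t)\Psi(\epsilon_t)$. Hence
$$\mathrm E\|\hat\varphi_j-\iota_nh_\lambda\|_n^2\le\frac{(1+\|\varphi_j\|)^2}{4n\lambda}\to0 .$$
Also $\mathrm E\|\iota_nh_\lambda-(\varphi_j(\epsilon_t))_t\|_n^2=\|\iota h_\lambda-\varphi_j\|^2\to0$. So $\|\hat\varphi_j-(\varphi_j(\epsilon_t))_t\|_n=o_{\mathrm P}(1)$.

*Step 2: the projection.* Let $x\in L^2(f)$ be real-valued and centered, and let the array $x^{(n)}$ satisfy $\|x^{(n)}-(x(\epsilon_t))_t\|_n=o_{\mathrm P}(1)$. By (3.1), $x(\epsilon)$ is a function of $F(\epsilon)$. Polynomials are dense in $L^2(\mathrm U_d)$. So for each $\eta>0$ there is a polynomial $P$ with $\int P\,d\mathrm U_d=0$ and $\|P\circ F-x\|\le\eta$.

For large $n$, the centered version of $(P(F_t))_t$ lies in the range of $\Pi_n$. By Lemma B.1, its distance from $x^{(n)}$ is at most $\eta+o_{\mathrm P}(1)$. Since $\Pi_nx^{(n)}$ is the closest point of that range and $\eta$ is arbitrary, $\|\Pi_nx^{(n)}-x^{(n)}\|_n=o_{\mathrm P}(1)$. Apply this to each $\hat\varphi_j$ and to each column of $\mathsf Z$. ∎
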